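# Families of DFAs versus Parity Automata: A Short Proof of the Exponential Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angluin, Boker, and Fisman proved that saturated families of DFAs (FDFAs) can be exponentially smaller than deterministic parity automata (DPAs). For every $n\ge1$, some language over $n$ letters has a saturated FDFA of size $(n+1,n^2)$ and no DPA with fewer than $2^{n-1}$ states.

We give a short proof of this theorem. We write down $2^{n-1}$ words and show that they lead a DPA to pairwise different states. The argument needs no induction over automata and no analysis of strongly connected components, and the FDFA needs only one leading state. The same words give the lower bound for the original languages, and the bound $2^{n/2}$ for deterministic Rabin and Streett automata.

## 1. Introduction

It has been known since Büchi's work that an $\omega$-regular language is determined by its words of the form $uv^\omega$. Such a language can therefore be described by finite-word automata that read the pair $(u,v)$ [CNP93]. Families of DFAs are one description of this kind. They originate in [Kla94, MS97], and were given their present form for the purpose of learning [AF16].

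Angluin, Boker, and Fisman [ABF18] compared FDFAs with the classical $\omega$-automata. Their main succinctness result, Theorem 5.12, states that a saturated FDFA of size $(n+1,n^2)$ over $n$ letters may require a DPA with $2^{n-1}$ states. Recent work on learning [BLLS25] and on probabilistic model checking [BKS26] continues to cite this separation.

The original proof is an induction on the alphabet, with a hypothesis about long cycles in automata for all nonempty residuals of the language. The induction step forms two restricted automata and alternates between them until a cycle closes. It then shows that two parts of the cycle are disjoint.

The shortest alternative that we know uses the work of Casares, Colcombet, and Fijalkow [CCF21, Theorem 3.15]; see also [CCFL24]. If membership in a language depends only on the letters seen infinitely often, then a DPA for it has at least as many states as its Zielonka tree [Zie98] has leaves. The languages of [ABF18] are not of this kind, but the variant used below is, and its tree has $2^{n-1}$ leaves. That theorem is also proved by induction over automata. One finds strongly connected subautomata closed under subalphabets, shows that they recognize the restricted languages, and builds cycles inside them to show that they are disjoint.

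We replace these inductions by an explicit list of words. Specifically, for a DPA with $m$ states and $N=m!$, we use the words

$$\bigl(x_n\cdots\bigl(x_3\,(x_2\,x_1^N)^N\bigr)^N\cdots\bigr)^N,$$

where $x_1,\dots,x_n$ spell a growing chain of intervals of letters. Each of the $n$ nested powers is a suffix of the whole word, and is therefore a loop on the state reached. If two chains reached the same state, concatenating two of their loops would contradict the parity condition. The whole lower bound is Lemmas 4.3 and 4.4, and it relies on no external result.

Several ingredients are borrowed. The progress automaton and the idea of alternating acceptance with the length of an interval come from [ABF18]. Obtaining a contradiction by joining two cycles is standard [Löd99, ABF18, CCF21], and the exponent $m!$ is the usual idempotent power of semigroup theory. Alternating chains of loops go back to Wagner [Wag79]. They appear as flowers in [NW98] and as chains of idempotents in [CP97]. Our contribution is to use nested powers to map chains directly and injectively to states.

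## 2. Preliminaries

An *interval* is a set $[a..b]=\{a,a+1,\dots,b\}$ of integers, where $a\le b$. The empty word is $\epsilon$.

All automata are deterministic and complete. An *automaton* $\mathcal A=\langle\Sigma,Q,\iota,\delta\rangle$ has a finite alphabet $\Sigma$, a finite state set $Q$, an initial state $\iota$, and a transition function $\delta:Q\times\Sigma\to Q$, which we extend to finite words. We abbreviate $\delta(\iota,u)$ by $\mathcal A(u)$. A DFA is an automaton with a set of accepting states.

On infinite words, an acceptance condition declares each nonempty set $S\subseteq Q$ accepting or rejecting. A word receives the verdict of the set of states that its run visits infinitely often. We use three conditions.

- A *parity* condition gives each state a color in $[1..k]$. The set $S$ is accepting if its least color is odd.
- A *Rabin* condition is a list of pairs $(E,F)$ of sets of states. The set $S$ is accepting if, for some pair, it avoids $E$ and meets $F$. Thus a union of two rejecting sets is rejecting.
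- A *Streett* condition is the negation of a Rabin condition. Thus a union of two accepting sets is accepting.

A *loop* on a state $q$ is a nonempty word $v$ with $\delta(q,v)=q$. The loop is *accepting* if the set of states visited while reading $v$ from $q$ is accepting. When $\mathcal A(u)=q$, this is the same as saying that $uv^\omega$ is accepted.

## 3. Families of DFAs (FDFAs)

An FDFA reads the prefix of an ultimately periodic word in order to select a DFA, which then reads the period. We follow the conventions of [ABF18].

**Definition 3.1.**

- An FDFA consists of a *leading automaton* $\mathcal Q$ and a *progress DFA* $\mathcal P_q$ for each state $q$ of $\mathcal Q$. Its *size* is $(n,k)$ if $\mathcal Q$ has $n$ states and the largest progress DFA has $k$ states.
- The *normalization* of $(u,v)\in\Sigma^*\times\Sigma^+$ is $(x,y)=(uv^i,v^j)$, where $(i,j)$ is lexicographically least subject to $i\ge0$, $j\ge1$, and $\mathcal Q(uv^i)=\mathcal Q(uv^{i+j})$. The FDFA *accepts* $(u,v)$ if $\mathcal P_{\mathcal Q(x)}$ accepts $y$.
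- The FDFA is *saturated* if acceptance of $(u,v)$ depends only on $uv^\omega$.
- The FDFA *characterizes* an $\omega$-regular language $L$ if it accepts exactly the pairs $(u,v)$ with $uv^\omega\in L$.

An FDFA that characterizes a language is automatically saturated.

## 4. Translating Between FDFAs and Deterministic $\omega$-Automata

### 4.1. From parity automata to FDFAs

For completeness, we first recall the easy direction, with the construction of [ABF18]. It is not used later.

**Proposition 4.1.** *The language of a DPA $\mathcal D$ with $n$ states and $k$ colors is characterized by a saturated FDFA of size $(n,kn)$.*

*Proof.* The leading automaton is $\mathcal D$ without its colors. The DFA $\mathcal P_q$ simulates $\mathcal D$ from $q$, stores the least color seen, and accepts if that color is odd. If $(x,y)$ is the normalization of $(u,v)$, then $y$ is a loop on $q=\mathcal D(x)$. Hence $\mathcal P_q$ accepts $y$ iff $\mathcal D$ accepts $xy^\omega=uv^\omega$. ∎

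### 4.2. From FDFAs to deterministic $\omega$-automata

#### To parity automata

Let $K_n$ consist of the infinite words over $[1..n]$ in which the largest and the smallest letter occurring infinitely often differ by an even number. This language is $\omega$-regular, since it is a Boolean combination of conditions of the form "$a$ occurs infinitely often". Writing $\max v$ and $\min v$ for the extreme letters of a nonempty word $v$, we have

$$uv^\omega\in K_n\iff \max v-\min v\text{ is even}. \tag{1}$$

An FDFA can thus ignore the prefix and store two letters of the period.

**Lemma 4.2.** *For every $n\geq 1$, a saturated FDFA of size $(1,n^2)$ characterizes $K_n$.*

*Proof.* Take a leading automaton with one state, so that every pair is its own normalization. The progress DFA has the state set $[1..n]^2$ and starts in $(n,1)$. On the letter $a$, it moves from $(s,b)$ to $(\min(s,a),\max(b,a))$. It accepts when $b-s$ is even. A nonempty word $v$ leads to $(\min v,\max v)$, so the claim follows from (1). ∎

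For the lower bound we need many loops on one state. The pigeonhole principle supplies them.

**Lemma 4.3.** *Let $\mathcal A$ have $m$ states, and let $N=m!$. For all $u\in\Sigma^*$ and $v\in\Sigma^+$, the word $v^N$ is a loop on $\mathcal A(uv^N)$.*

*Proof.* Two of the states $\mathcal A(uv^t)$ with $0\le t\le m$ coincide. From $t=m$ onward, the sequence $\mathcal A(uv^t)$ is therefore periodic, with a period of at most $m$. This period divides $N$, and $N\ge m$, so $\mathcal A(uv^{2N})=\mathcal A(uv^N)$. ∎

A *chain* $I$ is a sequence of intervals $I_1\subset I_2\subset\dots\subset I_n=[1..n]$ with $|I_i|=i$. There are $2^{n-1}$ chains, since $I_i$ arises from $I_{i+1}$ by deleting one of its two endpoints. We show that a DPA needs a separate state for each of them.

**Lemma 4.4.** *A DPA for $K_n$ has at least $2^{n-1}$ states.*

*Proof.* Let $\mathcal D$ be a DPA for $K_n$ with $m$ states, and let $N=m!$.

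*Construction.* For a chain $I$, let $x_i$ list the letters of $I_i$ in increasing order, and define

$$w^I_0=\epsilon,\qquad w^I_i=(x_i\,w^I_{i-1})^N\quad(1\le i\le n),\qquad q_I=\mathcal D(w^I_n).$$

For $i\ge1$, the set of letters of $w^I_i$ is $I_i$. The word $w^I_i$ is an $N$-th power and a suffix of $w^I_n$, so it is a loop on $q_I$ by Lemma 4.3. Since $q_I$ is reachable, (1) gives:

> $(*)$ A loop on $q_I$ whose letters form an interval of size $i$ is accepting iff $i$ is odd.

*Correctness.* Suppose that $q_I=q_J$ for two different chains, and let $i$ be the largest index with $I_i\ne J_i$. Then $i<n$, and $I_i$ and $J_i$ are different $i$-element subsets of $I_{i+1}=J_{i+1}$. Their union is therefore $I_{i+1}$.

The words $y=w^I_i$ and $z=w^J_i$ are both loops on $q_I$. By $(*)$, they have the same verdict, and the loop $yz$ has the opposite one. This is impossible, because the least color on $yz$ is the least color on $y$ or the least color on $z$. Hence the $2^{n-1}$ states $q_I$ are distinct. ∎

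For example, when $n=3$ the four words that lead to distinct states are

$$(\mathtt{123}(\mathtt{12}\,\mathtt 1^N)^N)^N,\quad(\mathtt{123}(\mathtt{12}\,\mathtt 2^N)^N)^N,\quad(\mathtt{123}(\mathtt{23}\,\mathtt 2^N)^N)^N,\quad(\mathtt{123}(\mathtt{23}\,\mathtt 3^N)^N)^N.$$

**Theorem 4.5** ([ABF18, Theorem 5.12]). *For every $n\ge1$, some $\omega$-regular language over $\{1,\dots,n\}$ is characterized by a saturated FDFA of size $(n+1,n^2)$ and has no DPA with fewer than $2^{n-1}$ states. Moreover, size $(1,n^2)$ suffices for the FDFA.*

*Proof.* Apply Lemmas 4.2 and 4.4 to $K_n$. To obtain size exactly $(n+1,n^2)$, add $n$ unreachable leading states with one-state progress DFAs. ∎

This completes the proof of the theorem. The rest of the section recovers two accompanying statements of [ABF18] from the same words.

#### The original languages

Call a word over $[1..n]$ *safe* if $b\le a+1$ whenever the letter $b$ directly follows the letter $a$. The language $L_n$ of [ABF18] consists of the safe infinite words in which an odd number of letters occur infinitely often. Our words are safe, so this extra requirement does not affect the argument.

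**Proposition 4.6** ([ABF18, Lemma 5.11]). *A DPA for $L_n$ has at least $2^{n-1}$ states.*

*Proof.* The proof of Lemma 4.4 uses the language only through $(*)$. It thus suffices to verify $(*)$ when $\mathcal D$ recognizes $L_n$.

Let $I_1=\{c\}$. Each $x_i$ is safe, begins with a letter that is at most $c$, and ends with a letter that is at least $c$. Hence $w^I_n$, which is a concatenation of such words, is safe.

A finite word $u$ is safe iff $u\mathtt 1^\omega\in L_n$, and this depends only on $\mathcal D(u)$. So every word that leads to $q_I$ is safe. For a loop $v$ on $q_I$, it follows that $w^I_nv^\omega$ is safe. This word therefore belongs to $L_n$ iff $v$ has an odd number of distinct letters, which gives $(*)$. ∎

#### To Rabin and Streett automata

Under these conditions, unions preserve only one of the two verdicts. We therefore let the chains branch only at every second level.

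**Proposition 4.7** (cf. [ABF18, Remark 5.13]). *For $n\ge2$, a deterministic Rabin or Streett automaton for $K_n$ or $L_n$ has at least $2^{n/2}$ states.*

The case $n=1$ must be excluded, since one state suffices for $K_1=L_1=\{\mathtt 1^\omega\}$.

*Proof.* The construction in Lemma 4.4 and both verifications of $(*)$ apply to these conditions as well. Let $S^I_i$ be the set of states visited by the loop $w^I_1\cdots w^I_i$ on $q_I$. These sets increase with $i$, and their verdicts alternate by $(*)$. Hence $|S^I_i|\ge i$.

Call an index *critical* if it is even in the Rabin case, or odd in the Streett case. Suppose that the largest index $i$ at which two chains $I$ and $J$ differ is critical. We claim that $S^I_i$ and $S^J_i$ are disjoint. Otherwise, insert the second cycle into the first at a common state. This gives a loop on $q_I$ with state set $S^I_i\cup S^J_i$ and letter set $I_{i+1}$. By $(*)$, two rejecting sets then have an accepting union in the Rabin case, and two accepting sets have a rejecting union in the Streett case. Both are impossible.

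Fix a critical $j\in[1..n]$. Consider the chains in which $I_i$ is obtained by deleting the maximum of $I_{i+1}$, except that either endpoint may be deleted when $i\in\{j,j+2,j+4,\dots\}$. There are $2^{\lceil(n-j)/2\rceil}$ such chains. Any two of them last differ at a critical index $i\ge j$, so their sets $S^I_j$ are pairwise disjoint. The automaton therefore has at least

$$j\cdot2^{\lceil(n-j)/2\rceil}$$

states. In the Rabin case take $j=2$. In the Streett case take $j=3$ if $n\ge3$, and $j=1$ if $n=2$. Each choice gives at least $2^{n/2}$. ∎

## 5. Discussion

The proof shows where the gap comes from. A progress DFA is told where the period begins, so it needs to store only one interval. A DPA is not told, and must in effect store a whole chain of intervals, spanned by longer and longer suffixes of its input. There are quadratically many intervals and exponentially many chains.

Lemma 4.4 holds with the same proof when colors are placed on transitions. In that model the count is exact, since the Zielonka-tree automaton [CCFL24, Section 4.2] recognizes $K_n$ with one state per chain.
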